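\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\gi}{\gamma^{\infty}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\providecommand{\keywords}[1]{{\small\textbf{\textit{Keywords---}} #1}}

\title{Subcubic graphs and triangle-free planar graphs are maximum-demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is maximum-demand if its eternal domination number equals its clique covering number. It has been open whether all cubic graphs and all planar graphs have this property. We solve the first problem by proving that every graph of maximum degree at most three is maximum-demand, and we solve the second for triangle-free graphs. We also prove the equality for all graphs of circular chromatic number less than three, and this bound is sharp. The proofs rest on a new method that extracts a clique partition from an arbitrary strategy of the guards.
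\end{abstract}

\keywords{eternal dominating set, clique covering, cubic graph, planar graph}

\section{Introduction}

We work with finite simple graphs. In the \textit{eternal domination game}, guards occupy distinct vertices of a graph $G$. In each round an unoccupied vertex is attacked, and one guard has to move to it from a neighboring vertex while the others stay in place. A position from which the guards can answer all attacks forever is an \textit{eternal dominating set}. The least size of such a set is the \textit{eternal domination number} $\gi(G)$. The \textit{clique covering number} $\theta(G)$ is the least number of cliques that partition $V(G)$. We write $\gamma(G)$, $\alpha(G)$ and $\nu(G)$ for the domination, independence and matching numbers.

The game goes back to~\cite{BCGMVW04}, together with the chain $\gamma(G)\le\alpha(G)\le\gi(G)\le\theta(G)$. The last inequality comes from the simplest strategy, which confines each guard to one clique. Graphs on which this strategy is optimal, that is, graphs with $\gi(G)=\theta(G)$, were named \textit{maximum-demand} in~\cite{ABBCVY07}. The first graph without this property was found in~\cite{GHH05}, and in fact almost all graphs lack it~\cite{MMV22}. For sparse graphs, the following problems have been open (see~\cite{KM15,KM16,MMV22,T24}).

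\begin{problem}\label{p1}
Is every cubic graph maximum-demand?
\end{problem}

\begin{problem}\label{p2}
Is every planar graph maximum-demand?
\end{problem}

Much of the work in this direction concerns the Gamma-Theta Conjecture, which asserted the equality $\gi(G)=\theta(G)$ under the strong assumption $\gamma(G)=\gi(G)$. That conjecture was recently refuted by a dense graph on 243 vertices~\cite{AK26}. The next two theorems collect the positive results closest to ours.

\begin{theorem}\label{known1}
A graph is maximum-demand if it is

(a) perfect~\cite{BCGMVW04}, $K_4$-minor-free~\cite{ABBCVY07} or circular-arc~\cite{R07};

(b) cubic with at most 16 vertices~\cite{MMV22};

(c) planar with at most 11 vertices, or planar and 3-connected with at most 13 vertices~\cite{MMV22};

(d) triangle-free with at most 12 vertices~\cite{MMV22}.
\end{theorem}

\begin{theorem}\label{known2}
A graph $G$ with $\gamma(G)=\gi(G)$ is maximum-demand if it is

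(a) subcubic or triangle-free (Klostermeyer and Mynhardt~\cite{KM15});

(b) planar (Taletskii~\cite{T24}).
\end{theorem}

Parts (b)--(d) of Theorem~\ref{known1} come from computer searches. We prove the following results, which restrict neither the order nor the domination number.

\begin{theorem}\label{thmcubic}
Every graph of maximum degree at most 3 is maximum-demand.
\end{theorem}

\begin{theorem}\label{thmplanar}
Every triangle-free planar graph $G$ is maximum-demand. Thus $\gi(G)=|V(G)|-\nu(G)$.
\end{theorem}

\begin{theorem}\label{thmcirc}
Every graph of circular chromatic number less than 3 is maximum-demand.
\end{theorem}

Theorem~\ref{thmcubic} settles Problem~\ref{p1}. Theorem~\ref{thmplanar} settles Problem~\ref{p2} for triangle-free graphs, and shows that their eternal domination number can be found in polynomial time. We do not settle Problem~\ref{p2} for graphs with triangles, and our results do not contain Theorem~\ref{known2}(b). In Section~\ref{sharp} we show that Theorem~\ref{thmcubic} fails for maximum degree~5, that Theorem~\ref{thmplanar} fails without planarity even for girth~5, and that Theorem~\ref{thmcirc} fails for circular chromatic number~3.

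The difficulty is that the lower bound $\alpha(G)$ can be far from $\theta(G)$ in these classes, while an optimal strategy need not keep any guard inside a clique. Our technique is to order the vertices and to study the \textit{lexicographically least} position of a strategy. In this position, an attacked vertex can only be defended from a later vertex. In Section~\ref{least} we give two conditions on the ordering, each of which ensures that the vertices can be partitioned into cliques with one guard of the least position in each. Neither condition refers to the game. For subcubic graphs a suitable ordering comes from depth-first search (Section~\ref{cubic}). For planar graphs it comes from a peeling procedure in a disc (Section~\ref{planar}).

\section{Terminology}

\subsection{Basics}

The letter $n$ denotes the order of the graph $G$ under consideration, and $N(v)$ is the set of neighbors of a vertex $v$. For a set $D$ and vertices $u\in D$, $v\notin D$, we abbreviate $(D\setminus\{u\})\cup\{v\}$ to $D-u+v$. A graph is \textit{subcubic} if its maximum degree is at most~3. The \textit{circular chromatic number} $\chi_c(G)$ is the infimum of the reals $r\ge1$ for which there is a map $f\colon V(G)\to[0,r)$ with $1\le|f(x)-f(y)|\le r-1$ for all edges $xy$. Every 3-colorable graph has $\chi_c\le3$.

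\subsection{Narrow and even orderings}

Let $v_1,\ldots,v_n$ be an ordering of $V(G)$. We write $v_s<v_t$ if $s<t$, and we put $V_t=\{v_1,\ldots,v_t\}$, so that $V_0=\emptyset$.

Call the ordering \textit{narrow} if the following holds. Whenever $x<y<u$, where $xu,yu\in E(G)$ and $xy\notin E(G)$, all neighbors of $x$ other than $u$ precede~$y$.

A \textit{$t$-zigzag} joining $x_0$ and $x_m$ is a walk
$$x_0,\ h_1,\ x_1,\ h_2,\ \ldots,\ h_m,\ x_m\qquad(m\ge0)$$
in which each $h_i$ belongs to $V_t$ and precedes both $x_{i-1}$ and $x_i$. Vertices may repeat, and the vertices $x_i$ may or may not belong to $V_t$. Call the ordering \textit{even} if there is no edge $v_tu$ with $v_t<u$ whose ends are joined by a $(t-1)$-zigzag. The excluded configuration is an ordered version of the alternating odd cycles studied in~\cite{GJS04}.

For example, consider the 5-cycle $abcde$. The ordering $a,b,c,d,e$ is both narrow and even. The ordering $a,c,b,d,e$ is not narrow, as the triple $a<c<b$ shows. It is not even either, because the zigzag $d,c,b,a,e$ joins the ends of the edge~$de$.

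\subsection{Defenses}

A \textit{defense of size $k$} is a nonempty family $\F$ of $k$-element subsets of $V(G)$ with the following property: for all $D\in\F$ and $v\notin D$, there is a vertex $u\in D\cap N(v)$ with $D-u+v\in\F$. Every member of a defense is an eternal dominating set, and the minimum eternal dominating sets form a defense. Hence $\gi(G)$ is the least size of a defense.

Fix a defense $\F$ and an ordering of $V(G)$. For distinct sets $D$ and $D'$, say that $D$ is \textit{less} than $D'$ if the first vertex of their symmetric difference belongs to $D'$. This is the lexicographic order on characteristic vectors. The \textit{least position} $D^*$ is the least member of $\F$, and the vertices outside $D^*$ are called \textit{holes}. Let
$$\F_t=\{D\in\F: D\cap V_t=D^*\cap V_t\},$$
so that $\F=\F_0\supseteq\F_1\supseteq\dots\supseteq\F_n=\{D^*\}$. A vertex is \textit{$t$-fixed} if it belongs to every member of $\F_t$. In particular, all vertices of $D^*\cap V_t$ are $t$-fixed.

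\section{Preliminary results}

Both $\gi$ and $\theta$ are additive over the components of a graph. A maximum matching and the vertices that it misses form a clique partition, so
\begin{equation}\label{eq1}
\gi(G)\le\theta(G)\le n-\nu(G).
\end{equation}
The second inequality is an equality if $G$ is triangle-free. We need two further known facts.

\begin{lemma}[\cite{KM09}]\label{induced}
If $G'$ is an induced subgraph of $G$, then $\gi(G')\le\gi(G)$.
\end{lemma}

\begin{lemma}[Gallai's lemma, see \cite{LP86}]\label{gallai}
If $G$ is connected and $\nu(G-v)=\nu(G)$ for every vertex $v$, then $n=2\nu(G)+1$.
\end{lemma}

\section{Properties of the least position}\label{least}

In this section $G$ is an arbitrary graph with an ordering $v_1,\ldots,v_n$, and $\F$ is a defense of size $k=\gi(G)$ with least position $D^*$. An extremal choice of an eternal dominating set, with respect to one or two nested subgraphs, already appears in~\cite[Lemma~7]{T24}. The least position makes such a choice along a full chain of subgraphs.

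\begin{lemma}\label{later}
Let $v_t$ be a hole and $D\in\F_t$. Then there is a vertex $u\in D\cap N(v_t)$ such that $v_t<u$ and $D-u+v_t\in\F_{t-1}$. In particular, $u$ is not $(t-1)$-fixed.
\end{lemma}

\begin{proof}
Since $D$ agrees with $D^*$ on $V_t$, we have $v_t\notin D$. Choose $u\in D\cap N(v_t)$ such that $D'=D-u+v_t\in\F$. If $u<v_t$, then $D'$ agrees with $D^*$ on all vertices preceding $u$, while $u\in D^*\setminus D'$. Then $D'$ is less than $D^*$, a contradiction. Hence $v_t<u$, and $D'$ agrees with $D^*$ on $V_{t-1}$.
\end{proof}

\subsection{Narrow orderings}

\begin{lemma}\label{narrow}
If $G$ has a narrow ordering, then $G$ is maximum-demand.
\end{lemma}

\begin{proof}
For a hole $v_t$, let $f(v_t)$ be the first vertex of $D^*\cap N(v_t)$ that is not $(t-1)$-fixed. It exists by Lemma~\ref{later} applied to $D^*$. The vertices of $D^*\cap V_{t-1}$ are $(t-1)$-fixed, so $v_t<f(v_t)$.

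We show that two holes with the same image are adjacent. Suppose that $x=v_s$ and $y=v_t$ are nonadjacent holes with $s<t$ and $f(x)=f(y)=u$. Then $x<y<u$. Since $u$ is not $(t-1)$-fixed, some set $D\in\F_{t-1}$ does not contain $u$. We have $\F_{t-1}\subseteq\F_s$, so Lemma~\ref{later} applies to $x$ and $D$. It gives a vertex $w\in D\cap N(x)$ that is not $(s-1)$-fixed. As $w\ne u$ and the ordering is narrow, $w<y$. Therefore $w\in D\cap V_{t-1}\subseteq D^*$. Since $w<u$, this contradicts the choice of $f(x)$.

It follows that the sets $\{u\}\cup f^{-1}(u)$, where $u\in D^*$, are cliques. They partition $V(G)$, so $\theta(G)\le k$.
\end{proof}

\subsection{Even orderings}

\begin{lemma}\label{even}
If $G$ has an even ordering, then $\gi(G)=\theta(G)=n-\nu(G)$.
\end{lemma}

\begin{proof}
Let $H_t$ be the set of holes in $V_t$. An \textit{assignment} of $H_t$ to a set $D$ is an injective map $H_t\to D$ that sends each hole to one of its later neighbors. We prove by induction on $t$ that $H_t$ has an assignment to every set $D\in\F_t$.

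This is trivial for $t=0$. If $v_t$ is not a hole, then $H_t=H_{t-1}$ and $\F_t\subseteq\F_{t-1}$, so there is nothing to prove. Let $v_t$ be a hole and $D\in\F_t$. By Lemma~\ref{later}, $v_t$ has a later neighbor $u\in D$ such that $D'=D-u+v_t\in\F_{t-1}$. By induction there are assignments
$$\varphi\colon H_{t-1}\to D,\qquad \psi\colon H_{t-1}\to D'.$$

We follow the alternating path of these two assignments that starts at $u$. Put $x_0=u$. As long as $x_{i-1}$ lies in the image of $\varphi$, put $h_i=\varphi^{-1}(x_{i-1})$ and $x_i=\psi(h_i)$. Both maps are injective, and $x_0$ is not in the image of $\psi$ because $u\notin D'$. Hence the vertices $x_i$ are distinct, and the process stops at a vertex $x_m$, $m\ge0$, outside the image of~$\varphi$.

The walk $x_0,h_1,x_1,\ldots,h_m,x_m$ is a $(t-1)$-zigzag starting at $u$. The ordering is even, so $x_m\ne v_t$. Since $v_t$ is the only vertex of $D'\setminus D$, we get $x_m\in D$. The vertices $x_0,\ldots,x_{m-1}$ lie in the image of $\varphi$, and hence also in $D$. Now send $v_t$ to $x_0$, send $h_i$ to $x_i$ for $1\le i\le m$, and keep the values of $\varphi$ on the other holes. This is an assignment of $H_t$ to $D$, which completes the induction.

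For $t=n$ we obtain an assignment of $V(G)\setminus D^*$ to $D^*$. It is a matching with $n-k$ edges. Thus $k\ge n-\nu(G)$, and the lemma follows from~(\ref{eq1}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcirc}]
Since $\chi_c(G)<3$, there is a map $f\colon V(G)\to[0,3)$ with $1\le|f(x)-f(y)|<2$ for every edge $xy$. Write $f(x)=c(x)+p(x)$, where $c(x)\in\{0,1,2\}$ and $0\le p(x)<1$. Then $c$ is a proper coloring. Order the vertices by increasing $p$, breaking ties first by increasing $c$ and then arbitrarily.

Consider an edge $xy$, named so that $c(y)\equiv c(x)+1\pmod3$. If $c(x)\in\{0,1\}$, then $f(y)-f(x)\ge1$ gives $p(x)\le p(y)$, and we also have $c(x)<c(y)$. If $c(x)=2$, then $f(x)-f(y)<2$ gives $p(x)<p(y)$. In both cases $x<y$. So the color increases by 1 modulo 3 from the earlier end of each edge to its later end. Consequently, the ends of a zigzag have the same color and are not adjacent. The ordering is even, and Lemma~\ref{even} applies.
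\end{proof}

\textbf{Remark~1.} The connection used here, between circular colorings and colorings that induce an acyclic orientation, is due to Guichard~\cite{G93}.

\section{Subcubic graphs}\label{cubic}

\begin{lemma}\label{dfs}
Let $G$ be a connected subcubic graph that has a vertex of degree at most 2 or a triangle. Then $G$ has a narrow ordering.
\end{lemma}

\begin{proof}
Order the vertices as they are discovered by a depth-first search. If $G$ has a vertex $r$ of degree at most 2, start the search at $r$. Otherwise choose a triangle $rpq$ and let the search begin with $r,p,q$. Recall that the earlier end of every edge of $G$ is an ancestor of its later end in the search tree.

Let $x<y<u$, where $xu,yu\in E(G)$ and $xy\notin E(G)$. Both $x$ and $y$ are ancestors of $u$, so $x$ is an ancestor of $y$. Let $c$ be the child of $x$ on the tree path to $y$. Since $xy\notin E(G)$, we have $c\ne y$, and so $c<y$.

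\textbf{Case 1.} $x\ne r$. The neighbors of $x$ are its parent, $c$ and $u$. The first two precede~$y$.

\textbf{Case 2.} $x=r$ and $r$ has degree at most 2. The only neighbor of $x$ other than $u$ is~$c$.

\textbf{Case 3.} $x=r$ and the search begins with the triangle $rpq$. As $y$ is not adjacent to $r$, both $p$ and $q$ precede $y$. The neighbors of $x$ are $p$, $q$ and~$u$.

In each case all neighbors of $x$ other than $u$ precede $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcubic}]
We may assume that $G$ is connected. By Lemmas~\ref{narrow} and~\ref{dfs}, we may also assume that $G$ is cubic and triangle-free. Then $n$ is even, so Lemma~\ref{gallai} gives a vertex $v$ with $\nu(G-v)=\nu(G)-1$. Hence
$$\theta(G-v)=(n-1)-(\nu(G)-1)=\theta(G).$$
Every component of $G-v$ contains a neighbor of $v$, which has degree 2 in $G-v$. By Lemmas~\ref{narrow} and~\ref{dfs}, the graph $G-v$ is maximum-demand. Lemma~\ref{induced} now yields $\theta(G)=\theta(G-v)=\gi(G-v)\le\gi(G)$.
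\end{proof}

\section{Triangle-free planar graphs}\label{planar}

We construct an even ordering by deleting the vertices one at a time. At each step we record which of the remaining vertices are joined by zigzags. The resulting classes must stay independent. To achieve this, we also keep them accessible from the boundary of a disc.

\subsection{Frames}

Let $X$ be a triangle-free graph, and let $\A$ be a partition of $V(X)$. A part is \textit{large} if it has at least two vertices. For each large part $A$, add to $X$ a new vertex whose neighborhood is $A$, and call it the \textit{hub} of $A$. We call $\A$ a \textit{frame} of $X$ if

\begin{enumerate}
\item all parts of $\A$ are independent, and
\item the graph $X$ with its hubs can be drawn without crossings in a closed disc so that the drawing meets the boundary circle exactly in the hubs.
\end{enumerate}

For $v\in V(X)$, let $\A^v$ be the partition of $V(X)\setminus\{v\}$ obtained by deleting $v$ from its part and merging all parts that meet $N(v)$ into a single part. Empty parts are discarded. Here and below, $N(v)$ is the neighborhood in $X$, so it contains no hubs. Call $v$ \textit{removable} if $\A^v$ is a frame of $X-v$.

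Fix a frame $\A$ with $s\ge1$ large parts, together with a drawing as above. We use the following notation, with indices modulo $s$. The hubs are $a_1,\ldots,a_s$ in clockwise order, their parts are $A_1,\ldots,A_s$, and $L=A_1\cup\dots\cup A_s$. The clockwise arc of the boundary from $a_i$ to $a_{i+1}$ is $\Gamma_i$. The edges at $a_i$ are linearly ordered, from the side of $\Gamma_{i-1}$ to the side of $\Gamma_i$. Let $a_i\ell_i$ be the first of them and $a_ir_i$ the last. Note that $\ell_i\ne r_i$, because $A_i$ is large.

\begin{lemma}\label{slide}
Let $(v,B)=(r_i,A_{i+1})$ or $(v,B)=(\ell_i,A_{i-1})$. Suppose that $N(v)\cap L\subseteq B$ and that $v$ is not removable. Then $v$ has a neighbor in $B$, and $X$ has an edge $xy$ with $x\in N(v)\setminus L$ and $y\in B\setminus N(v)$.
\end{lemma}

\begin{proof}
By symmetry, let $v=r_i$ and $B=A_{i+1}$. Since $a_iv$ is the last edge at $a_i$, we can detach it from $a_i$ and let it end at a nearby point $a$ of $\Gamma_i$, without creating crossings. Contract this edge to the point $a$. We obtain a drawing of $X-v$ with the old hubs and one new boundary vertex $a$. The neighborhood of $a_i$ is now $A_i\setminus\{v\}$, and that of $a$ is $N(v)$. The set $N(v)$ is independent, since $X$ is triangle-free.

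Suppose that $N(v)\cap L=\emptyset$. Then the merged part of $\A^v$ is $N(v)$. After deleting boundary vertices of degree at most 1, our drawing shows that $\A^v$ is a frame, a contradiction.

Hence $v$ has a neighbor in $B$. In particular $B\ne A_i$, and the merged part of $\A^v$ is $N(v)\cup B$. The vertices $a$ and $a_{i+1}$ are consecutive on the boundary. Identify them along $\Gamma_i$, remove duplicate edges, and delete $a_i$ if its degree is 1. This gives the drawing required for $\A^v$. As $v$ is not removable, the set $N(v)\cup B$ must contain an edge $xy$. Both $N(v)$ and $B$ are independent, so we may assume that $x\in N(v)\setminus B$ and $y\in B\setminus N(v)$. Finally, $x\notin L$ because $N(v)\cap L\subseteq B$.
\end{proof}

\subsection{Removable vertices}

\begin{lemma}\label{removable}
Every frame of a nonempty triangle-free graph $X$ has a removable vertex.
\end{lemma}

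\begin{proof}
Suppose first that there are no large parts. Choose a vertex $v$ on the outer face of $X$, join it to a point of the boundary circle through that face, and contract the new edge to this point. We get a hub for the independent set $N(v)$, which we delete if $|N(v)|\le1$. So $v$ is removable.

If there is exactly one large part, then $r_1$ has no neighbor in $L=A_1$, and it is removable by Lemma~\ref{slide}. From now on, let $s\ge2$.

\begin{claim}\label{cl1}
There is an index $i$ such that $N(r_i)\cap L\subseteq A_{i+1}$ or $N(\ell_i)\cap L\subseteq A_{i-1}$.
\end{claim}

\begin{proof}
For $s=2$ every index works, since the parts are independent. Let $s\ge3$. Call a pair $\{i,j\}$ \textit{linked} if $X$ has an edge between $A_i$ and $A_j$. Such an edge gives a path from $a_i$ to $a_j$ with inner vertices in $A_i\cup A_j$. Disjoint linked pairs give disjoint paths in the disc, so their hubs do not alternate on the circle. Thus the linked pairs form a set of sides and pairwise noncrossing diagonals of a convex $s$-gon. Extend the diagonals to a triangulation, and let $i$ be a corner that lies on no diagonal. Then every neighbor in $L$ of a vertex of $A_i$ belongs to $A_{i-1}\cup A_{i+1}$.

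If the claim fails for this $i$, then $r_i$ has a neighbor $p\in A_{i-1}$ and $\ell_i$ has a neighbor $q\in A_{i+1}$. The path $a_{i-1}\,p\,r_i\,a_i$ cuts the disc into two regions. The edge $a_i\ell_i$ comes before $a_ir_i$ at $a_i$, so $\ell_i$ lies in the region bounded by this path and $\Gamma_{i-1}$. The hub $a_{i+1}$ is outside the closure of that region. But the path $\ell_i\,q\,a_{i+1}$ is disjoint from $a_{i-1}\,p\,r_i\,a_i$, a contradiction.
\end{proof}

Reflecting the drawing if necessary, assume that $N(r_i)\cap L\subseteq A_{i+1}$. Put $v=r_i$ and $w=\ell_{i+1}$, and suppose that neither of them is removable.

By Lemma~\ref{slide}, the vertex $v$ has a neighbor $u\in A_{i+1}$, and there is an edge $xy$ with $x\in N(v)\setminus L$ and $y\in A_{i+1}\setminus N(v)$. In particular $y\ne u$. Define the path
$$Q=\begin{cases}a_i\,v\,u\,a_{i+1}&\text{if }u\ne w,\\ a_i\,v\,x\,y\,a_{i+1}&\text{if }u=w.\end{cases}$$
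In both cases $w$ is not on $Q$. Let $R$ be the open region bounded by $Q$ and $\Gamma_i$, and let $\overline R$ be its closure. The edge $a_{i+1}w$ is the edge at $a_{i+1}$ closest to $\Gamma_i$, so $w\in R$. Hence all neighbors of $w$ lie in $\overline R$.

\begin{claim}\label{cl2}
The only vertex of $L\setminus A_{i+1}$ in $\overline R$ is $v$.
\end{claim}

\begin{proof}
This is clear for the vertices of $Q$. Suppose that some $z\in A_j$, where $A_j\ne A_{i+1}$, lies in $R$. The edge $za_j$ does not cross $Q$, so it runs inside $R$ and $a_j\in\overline R$. The only hubs in $\overline R$ are $a_i$ and $a_{i+1}$, so $a_j=a_i$. Then the edge $a_iz$ lies between $a_iv$ and $\Gamma_i$, contrary to $v=r_i$.
\end{proof}

The set $A_{i+1}$ is independent and contains $w$. Therefore Claim~\ref{cl2} gives $N(w)\cap L\subseteq\{v\}\subseteq A_i$, and Lemma~\ref{slide} applies to the pair $(w,A_i)$. It shows that $wv\in E(X)$, and that there is an edge $x'y'$ with $x'\in N(w)\setminus L$ and $y'\in A_i\setminus N(w)$. Since $y'\ne v$, Claim~\ref{cl2} implies that $y'\notin\overline R$. The vertex $x'$ is adjacent both to $w\in R$ and to $y'\notin\overline R$, so it lies on $Q$. The only vertex of $X$ outside $L$ that can lie on $Q$ is $x$. Thus $x'=x$, and $vwx$ is a triangle of $X$, a contradiction.
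\end{proof}

\subsection{Construction of the ordering}

\begin{lemma}\label{planareven}
Every triangle-free planar graph $G$ has an even ordering.
\end{lemma}

\begin{proof}
Since $G$ is planar, the partition $\A_0$ of $V(G)$ into single vertices is a frame of $G$. For $t=1,\ldots,n$, use Lemma~\ref{removable} to choose a removable vertex $v_t$ for the frame $\A_{t-1}$ of $G-V_{t-1}$, and put $\A_t=(\A_{t-1})^{v_t}$.

We show by induction on $t$ that two vertices $x,y\notin V_t$ joined by a $t$-zigzag lie in the same part of $\A_t$. For $t=0$ the zigzag is trivial and $x=y$. Let $t\ge1$. Cut the zigzag by deleting every term $h_i$ that equals $v_t$. The pieces are $(t-1)$-zigzags. Each end of a piece is $x$, $y$ or a later neighbor of $v_t$, so it is outside $V_t$. By induction, the two ends of each piece lie in one part of $\A_{t-1}$, and hence in one part of $\A_t$. Moreover, all later neighbors of $v_t$ lie in one part of $\A_t$. It follows that $x$ and $y$ lie in the same part of $\A_t$.

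Now consider an edge $v_tu$ with $v_t<u$. Its ends are outside $V_{t-1}$. They lie in different parts of $\A_{t-1}$, because these parts are independent. So no $(t-1)$-zigzag joins them.
\end{proof}

Theorem~\ref{thmplanar} follows from Lemmas~\ref{even} and~\ref{planareven}. It also limits the possible gap in an arbitrary planar graph.

\begin{corollary}
If a planar graph $G$ has an inclusion-maximal family of $m$ vertex-disjoint triangles, then $\theta(G)-m\le\gi(G)\le\theta(G)$.
\end{corollary}

\begin{proof}
Deleting the vertices of these triangles leaves a triangle-free planar graph $G'$. By Theorem~\ref{thmplanar} and Lemma~\ref{induced}, we have $\theta(G)-m\le\theta(G')=\gi(G')\le\gi(G)$.
\end{proof}

\section{Graphs with $\gi<\theta$}\label{sharp}

We finish by testing the hypotheses of the three theorems. The next lemma is an analogue for the game of the rank bound of Haemers~\cite{H79}.

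\begin{lemma}\label{rank}
If the adjacency matrix of $G$ has an eigenvalue $\lambda\ne0$ of multiplicity $m$, then $\gi(G)\le n-m$.
\end{lemma}

\begin{proof}
Subtract $\lambda$ from the diagonal of the adjacency matrix to get a matrix $M$ of rank $n-m$. Let $\F$ consist of the sets $D$ for which the columns $M_u$, $u\in D$, form a basis of the column space. For $D\in\F$ and $v\notin D$, write $M_v=\sum_{u\in D}c_uM_u$. Row $v$ of this equation reads $-\lambda=\sum_{u\in D\cap N(v)}c_u$. So $c_u\ne0$ for some $u\in D\cap N(v)$, and then $D-u+v\in\F$. Thus $\F$ is a defense.
\end{proof}

The parameters and spectra of the two graphs used below can be found in~\cite{BH12}.

\begin{corollary}\label{examples}
(a) There is a triangle-free 3-colorable graph of maximum degree at most 5 that is not maximum-demand.

(b) There is a graph of girth 5 that is not maximum-demand.
\end{corollary}

\begin{proof}
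(a) The Clebsch graph is strongly regular with parameters $(16,5,0,2)$ and has eigenvalue 1 with multiplicity 10. By Lemma~\ref{rank}, six guards defend it. For an edge $xy$, the sets $N(x)$ and $N(y)$ are disjoint and independent. Each of the other six vertices has two neighbors in $N(x)$ and two in $N(y)$, so these six vertices induce $3K_2$. Delete one end of each of the three edges. The remaining graph $G$ has 13 vertices and is triangle-free and 3-colorable. By Lemma~\ref{induced}, $\gi(G)\le6<7\le\theta(G)$.

(b) The Hoffman--Singleton graph has 50 vertices, girth 5, and eigenvalue 2 with multiplicity 28. Hence it satisfies $\gi\le22<25\le\theta$.
\end{proof}

\textbf{Remark~2.} The triangle-free graphs on 13 vertices with $\gi<\theta$ were first found by computer in~\cite{MMV22}. The graph in Corollary~\ref{examples}(a) is one of them. It shows that the strict inequality in Theorem~\ref{thmcirc} is necessary. It also leaves 4 as the only value of $d$ for which we do not know whether all graphs of maximum degree at most $d$ are maximum-demand.

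\end{document}
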